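\documentclass[oneside,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pitilde}{\widetilde\pi}
\newcommand{\pihat}{\widehat\pi}

\begin{document}

\title[A First-Moment Proof of $O(\log n)$-Optimality]
{A First-Moment Proof of $O(\log n)$-Optimality in the\\ Online Selection of a Monotone Subsequence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Arlotto, Wei, and Xie proved that a simple online policy extracts from a random sample of size $n$ an increasing subsequence of expected length at least $(2n)^{1/2}-2\{\log(n)+1\}$, against an upper bound of $(2n)^{1/2}$. We give a short proof of their theorem. On a square-root scale, the chance of a selection and its expected cost both have bounds that are linear in the state, so it is enough to follow the mean of the state. The factor $2$ in the error term improves to $1/2$ for a slightly different policy, and to $1$ for the original one.
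\end{abstract}

\maketitle

\section{Introduction}

Independent random variables $X_1,\ldots,X_n$ with a known continuous distribution $F$ are shown, one at a time, to a decision maker who wants to collect a long \emph{increasing subsequence}. Each value must be kept or discarded before the next one appears. A \emph{feasible policy} $\pi$ is thus a rule that decides on $X_i$ using only $X_1,\ldots,X_i$, and that never selects a value smaller than an earlier selection. We write $L_n(\pi)$ for the number of values that $\pi$ selects, and $\pi_n^*$ for a feasible policy that maximizes $\E[L_n(\pi)]$.

The problem is due to \citet{SS}, who showed that $\E[L_n(\pi_n^*)]\sim(2n)^{1/2}$. The inequality $\E[L_n(\pi_n^*)]\le(2n)^{1/2}$ comes from \citet{BR} and \citet{G}. A lower bound with logarithmic error was found for Poisson arrivals by \citet{BD}, and \citet{ANS} carried it over to samples of fixed size. \citet{AWX} then exhibited a simple \emph{adaptive} policy $\pihat_n$, one that compares each observation with explicit functions of the last selection and the remaining time, for which
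\begin{equation}\label{eq:AWX}
(2n)^{1/2}-2\{\log(n)+1\}\le \E[L_n(\pihat_n)]\le \E[L_n(\pi_n^*)]\le(2n)^{1/2}
\quad\text{for all } n\ge1.
\end{equation}
Their proof rests on a recursion for the gap between the value function of $\pihat_n$ and its square-root approximation. The error made in one step is estimated separately in two regimes, and in one of them the estimate needs a monotonicity property that is verified with power series.

Later work has extended and refined \eqref{eq:AWX}. \citet{AX} and \citet{JZ} proved logarithmic bounds for a class of stochastic knapsack problems that contains an equivalent of the present problem. They use second-order estimates for the value of a deterministic relaxation, and the recent central limit theorems of \citet{AKX} build on the first of these papers. \citet{S} compared the value functions with a succession of test functions to show that $\E[L_n(\pi_n^*)]$ and $\E[L_n(\pihat_n)]$ both equal $(2n)^{1/2}-\frac1{12}\log n+O(1)$, with an unspecified bounded term. \citet{GS} obtained longer expansions in the Poisson model.

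Here we prove \eqref{eq:AWX}, with smaller constants, from two elementary integrals and a telescoping product. The proof needs no value functions, no second-order estimates, and no division into regimes.

\begin{theorem}[$O(\log n)$-Optimal Policies]\label{th:main}
For every $n\ge1$, the simple adaptive policy $\pitilde_n$ defined by \eqref{eq:tilde-rule} below satisfies
\begin{equation}\label{eq:main}
(2n)^{1/2}-\tfrac12\{\log(n)+1\}\le \E[L_n(\pitilde_n)]\le \E[L_n(\pi_n^*)]\le(2n)^{1/2}.
\end{equation}
The same inequalities hold for the policy $\pihat_n$ when the factor $\frac12$ is replaced by $1$.
\end{theorem}

The closest earlier work is that of \citet{GS}. Following an observation of \citet{SS}, they put the Poisson problem on a square-root scale, where the jumps of the state have a linear density. Among the policies that they analyze asymptotically is one whose acceptance window has constant width on that scale, and $\pitilde_n$ is its discrete-time counterpart. What appears to be new is the remark that, for this policy, the mean of the state obeys a closed linear inequality from which the lower bound can be read off.

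Section~\ref{se:policy} defines the two policies and states the result for an arbitrary initial state. The upper bound is proved in Section~\ref{se:upper} and the lower bound in \eqref{eq:main} in Section~\ref{se:costs}. Section~\ref{se:completion} is needed only for the statement about $\pihat_n$, and Section~\ref{se:conclusions} has some closing comments.

\section{Policy $\pitilde_n$ and its Reserve Process}\label{se:policy}

Up to null events, the variables $F(X_i)$ are in the same order and carry the same information as the $X_i$. We therefore take the $X_i$ to be uniform on $[0,1]$. We also allow an initial state $s\in[0,1]$, below which nothing may be selected, and we write $L_n(\pi,s)$ for the resulting number of selections. Let $M_i$ be the last value selected by time $i$, with $M_i=s$ if there is none.

When $k$ observations remain, we call
\[
R_k=(1-M_{n-k})^{1/2}
\]
the \emph{reserve}, so that the initial reserve is $R_n=(1-s)^{1/2}$. The \emph{cost} of the next observation $X_{n-k+1}$ is
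\[
C_k=R_k-(1-X_{n-k+1})^{1/2}.
\]
This observation may be selected exactly when $C_k\ge0$. If it is selected then $R_{k-1}=R_k-C_k$, and otherwise $R_{k-1}=R_k$.

Policy $\pitilde_n$ takes the observations that are cheap:
\begin{equation}\label{eq:tilde-rule}
\pitilde_n \text{ selects } X_{n-k+1}
\quad\Longleftrightarrow\quad
0\le C_k\le\eps_k,
\qquad\text{where } \eps_k=(2k)^{-1/2}.
\end{equation}
The policy of \citet{AWX} accepts the values that exceed the current state $m$ by at most $\{2k^{-1}(1-m)\}^{1/2}$. In our notation,
\begin{equation}\label{eq:hat-rule}
\pihat_n \text{ selects } X_{n-k+1}
\quad\Longleftrightarrow\quad
0\le X_{n-k+1}-M_{n-k}\le 2\eps_kR_k.
\end{equation}

\begin{theorem}[Bounds for an Arbitrary Initial State]\label{th:state}
Let $n\ge1$, $s\in[0,1]$, and $H_n=\sum_{k=1}^n k^{-1}$. Every feasible policy $\pi$ satisfies
\begin{equation}\label{eq:upper}
\E[L_n(\pi,s)]\le\{2n(1-s)\}^{1/2},
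\end{equation}
and the policies $\pitilde_n$ and $\pihat_n$ satisfy
\begin{align}
\E[L_n(\pitilde_n,s)]&\ge\{2n(1-s)\}^{1/2}-\tfrac12H_n,\label{eq:lower-tilde}\\
\E[L_n(\pihat_n,s)]&\ge\{2n(1-s)\}^{1/2}-H_n.\label{eq:lower-hat}
\end{align}
\end{theorem}

Theorem~\ref{th:main} is the case $s=0$, because $H_n\le\log(n)+1$ and the middle inequality in \eqref{eq:main} holds by the definition of $\pi_n^*$. The bounds \eqref{eq:upper} and \eqref{eq:lower-hat} also contain Theorem~2 of \citet{AWX}, which is their version of \eqref{eq:AWX} for general $s$.

The choice of $\eps_k$ is easy to motivate. Theorem~\ref{th:state} values a reserve $r$ at about $(2k)^{1/2}r$ future selections, so a fair price for one selection is $(2k)^{-1/2}$ units of reserve. \citet{AWX} motivate \eqref{eq:hat-rule} with essentially the same balance equation, but they drop the last term of its solution. Policy $\pitilde_n$ keeps that term.

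\section{An Upper Bound for All Feasible Policies}\label{se:upper}

The upper bound is not new, and we prove it with the Lagrange multiplier argument that \citet{GS} give for the Poisson model. Fix $\lambda>0$ and let $\phi(u)=(1-\lambda u)\1(0\le u\le1/\lambda)$. Under any feasible policy,
\[
\1(X_i\text{ is selected})\le\lambda(M_i-M_{i-1})+\phi(X_i-M_{i-1}).
\]
Indeed, the right side is non-negative, and it is at least $1$ when $M_i=X_i\ge M_{i-1}$. Since $X_i$ is uniform and independent of $M_{i-1}$, the last term has mean at most $\int\phi(u)\,du=1/(2\lambda)$. Summing over $i$ and using $M_n-M_0\le1-s$, we find
\[
\E[L_n(\pi,s)]\le\lambda(1-s)+\frac{n}{2\lambda}.
\]
The infimum of the right side over $\lambda>0$ is $\{2n(1-s)\}^{1/2}$, and this proves \eqref{eq:upper}.

\section{Selection Costs and Mean Reserves}\label{se:costs}

Both lower bounds come from the next lemma. Its two estimates are linear in the reserve, and so they involve only the mean $\rho_k=\E[R_k]$.

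\begin{lemma}[Linear One-Step Bounds]\label{lm:linear}
Under any feasible policy, and for $1\le k\le n$, one has
\[
\Prob(0\le C_k\le\eps_k)\ge2\eps_k\rho_k-\eps_k^2
\qquad\text{and}\qquad
\E[C_k\1(0\le C_k\le\eps_k)]\le\eps_k^2\rho_k.
\]
\end{lemma}

\begin{proof}
The variable $(1-X_{n-k+1})^{1/2}$ is independent of $R_k$ and has density $2z$ on $[0,1]$. Given $R_k=r$, the density of $C_k$ at $u\ge0$ is therefore $2\max\{r-u,0\}$, which lies between $2(r-u)$ and $2r$. It remains to note that
\[
\int_0^{\eps_k}2(r-u)\,du=2\eps_kr-\eps_k^2
\qquad\text{and}\qquad
\int_0^{\eps_k}2ru\,du=\eps_k^2r,
\]
and to average over $r$.
\end{proof}

Now run policy $\pitilde_n$. Then $R_k-R_{k-1}=C_k\1(0\le C_k\le\eps_k)$, so the second estimate of the lemma gives
\begin{equation}\label{eq:mean-reserve}
\rho_{k-1}\ge\Big(1-\frac1{2k}\Big)\rho_k\ge\Big(\frac{k-1}{k}\Big)^{1/2}\rho_k.
\end{equation}
The product of these factors telescopes, and we get $\rho_k\ge(k/n)^{1/2}(1-s)^{1/2}$. The first estimate of the lemma then says that
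\begin{equation}\label{eq:each-step}
\Prob(\pitilde_n\text{ selects }X_{n-k+1})\ge\Big\{\frac{2(1-s)}{n}\Big\}^{1/2}-\frac1{2k}.
\end{equation}
The sum of \eqref{eq:each-step} over $1\le k\le n$ is \eqref{eq:lower-tilde}, and the proof of \eqref{eq:main} is complete.

\section{Completion of the Proof: The Lower Bound for Policy $\pihat_n$}\label{se:completion}

Policy $\pihat_n$ departs from rule \eqref{eq:tilde-rule} only by making a few extra selections. When $C_k\ge0$, the factorization $X_{n-k+1}-M_{n-k}=C_k\{R_k+(1-X_{n-k+1})^{1/2}\}$ gives
\[
R_kC_k\le X_{n-k+1}-M_{n-k}\le2R_kC_k.
\]
By \eqref{eq:hat-rule}, policy $\pihat_n$ therefore selects whenever $0\le C_k\le\eps_k$, and it never pays more than $2\eps_k$. (If $R_k=0$, it pays nothing.)

Now run $\pihat_n$, and let $\rho_k$ denote its mean reserve. Let $p_k$ be the probability that it selects $X_{n-k+1}$, and let $q_k$ be the probability that it does so at a cost greater than $\eps_k$. Lemma~\ref{lm:linear} yields
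\[
p_k\ge2\eps_k\rho_k-\eps_k^2+q_k
\qquad\text{and}\qquad
\rho_{k-1}\ge(1-\eps_k^2)\rho_k-2\eps_kq_k.
\]
Since \eqref{eq:hat-rule} gives $p_k\le2\eps_k\rho_k$, the first inequality also shows that $q_k\le\eps_k^2=1/(2k)$.

Set $w_k=(2k)^{1/2}\rho_k$. We multiply the second inequality by $\{2(k-1)\}^{1/2}$ and use $1-\eps_k^2\ge\{(k-1)/k\}^{1/2}$, as in \eqref{eq:mean-reserve}. The two inequalities then give
\[
p_k\ge\frac{w_k}{k}-\frac1{2k}+q_k
\qquad\text{and}\qquad
w_{k-1}\ge\frac{k-1}{k}\,w_k-2q_k,
\]
and by adding them we obtain
\[
p_k\ge w_k-w_{k-1}-\frac1{2k}-q_k\ge w_k-w_{k-1}-\frac1k.
\]
Here $w_0=0$ and $w_n=\{2n(1-s)\}^{1/2}$, so the sum over $1\le k\le n$ is \eqref{eq:lower-hat}. This finishes the proofs of Theorems~\ref{th:main} and~\ref{th:state}.

\section{Connections and Observations}\label{se:conclusions}

Before the final averaging in Lemma~\ref{lm:linear}, the argument for \eqref{eq:mean-reserve} shows that $R_k/k^{1/2}$ is a submartingale under $\pitilde_n$ as $k$ runs from $n$ down to $1$. Martingales built from the remaining capacity per remaining period are a standard tool for reoptimized policies \citep[see, e.g.,][]{JK}. In the present problem the chance of a selection is roughly the square root of such a ratio, so Jensen's inequality points the wrong way for a lower bound. Rule \eqref{eq:tilde-rule} avoids this difficulty because it makes the square root itself a submartingale.

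Since \eqref{eq:each-step} bounds each selection probability separately, one gains a little by replacing its right side with zero whenever it is negative. If $8n(1-s)\ge1$, this gives
\begin{align*}
\{2n(1-s)\}^{1/2}-\E[L_n(\pitilde_n,s)]
&\le\int_0^n\min\bigg\{\Big[\frac{2(1-s)}{n}\Big]^{1/2},\frac1{2t}\bigg\}\,dt\\
&=\frac14\log\{8n(1-s)\}+\frac12,
\end{align*}
where the integral dominates the sum over $k$ because the integrand is non-increasing. The expansion of \citet{S} shows that the logarithmic order cannot be improved, and that the best possible coefficient at $s=0$ is $1/12$. The argument given here does not recover that coefficient, but its bounds are explicit for every sample size.

\end{document}
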